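\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Ts}{\mathsf{Ts}}
\newcommand{\La}{\mathsf{La}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Approximation of lamplighter metrics by partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
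We give short, self-contained proofs of the theorem of Baudier, Motakis,
Schlumprecht and Zs\'ak on the $L_1$-distortion of lamplighter metrics and of
its two principal consequences. The main tool is an identity: for any partition
of the ground space, the number of blocks that the lamplighter has to visit,
minus one, is an $L_1$-semi-metric. If the ground space has a stochastic
$D$-embedding into dominating tree-metrics, we obtain distortion $2D$ in place
of $6D$, and the factor $2$ is optimal. For an arbitrary $n$-point ground space,
one explicit formula gives distortion at most $4(1+\ln n)$, without any
embedding into trees.
\end{abstract}

\maketitle

\section{Introduction}

Lamplighter metrics link the geometry of groups with combinatorial
optimization. They include the word metrics of the wreath products
$\bZ_2\wr\Gamma$, and each of their distances involves a travelling salesman
problem in the ground space. To embed such a metric into $L_1$ one has to
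approximate all of these problems at once, although their solutions can rarely
be written down.

Naor and Peres \cite{NP08} embedded the lamplighter groups over cyclic groups
into $L_1$ with bounded distortion. Free groups were treated by Cornulier,
Stalder and Valette \cite{CSV12}, and arbitrary trees, with distortion $6$, by
Baudier, Motakis, Schlumprecht and Zs\'ak \cite{BMSZ21}. The latter authors then
proved a transfer theorem \cite[Theorem~5]{BMSZ22}: if a finite metric space $X$
has a stochastic $D$-embedding into dominating $\mathsf Y$-metrics, then
\begin{equation}\label{eq:intro}
  c_1(\La(X))\leq D\sup_{Y\in\mathsf Y}c_1(\Ts(Y)).
\end{equation}
Here $c_1$ is the $L_1$-distortion, and $\La$ and $\Ts$ are the lamplighter and
travelling salesman spaces recalled below. By quoting their earlier embedding
they deduced the bound $6D$ when $\mathsf Y$ consists of trees
\cite[Corollary~7]{BMSZ22}. By also quoting the tree embedding theorem of
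Fakcharoenphol, Rao and Talwar \cite{FRT04} they obtained
$c_1(\La(X))=O(\log\abs{X})$ for every $X$ \cite[Corollary~8]{BMSZ22}.
Antonelli, Caputo, Cavallucci, Nalon, Naor and Wald \cite{ACC26} have recently
shown that this last estimate is sharp already for two-dimensional discrete
tori. For other targets, see \cite{GRR26}.

In this note we prove all three statements from scratch. We construct
$L_1$-semi-metrics on the set of configurations and bound them from above only
on single moves of the lamplighter, where there is no optimization problem. This
reduces \eqref{eq:intro} to a few lines. The original proof of \eqref{eq:intro}
is elementary too, and rests on the same averaging, so the larger saving is in
the two corollaries. Both come from the fact that, for any partition of $X$, the
number of blocks to be visited, minus one, is an $L_1$-semi-metric. Summing over
the edges of a tree replaces the embedding theorem of \cite{BMSZ21}, along with
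the exact solution of the travelling salesman problem on which it depends.
Integrating over the radius of a random partition gives the logarithmic bound
directly. As we only count blocks, the partitions need not be nested. Thus there
are no discrete scales to choose, no tree-metric to build, and no need for
\eqref{eq:intro} or for the case of trees.

The ingredients have well-known ancestors. Lemma~\ref{lem:partition} is a
version for partitions of the lifting of walls in \cite[Theorem~4.2]{CSV12},
with which it agrees when there are two blocks. In particular
Proposition~\ref{prop:tree} can be read off from that paper. See also the median
spaces of Genevois \cite{Gen22}, and the coordinates in \cite{BMSZ21}, which
likewise record the lamps beyond an edge. The random partition is that of
Calinescu, Karloff and Rabani \cite{CKR05}. Its analysis by one harmonic sum
over all scales is a continuous form of the argument in \cite{FRT04}, and such
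partitions are a standard route to Bourgain's embedding of $X$ itself into
$L_1$ \cite{Aro}. Estimates of spanning trees by counting components or occupied
cells at every scale appear in \cite{CRT05} and \cite{Ind04}, and a multi-scale
approach to lamplighter groups in \cite{NP11}. Finally, Bryant and Tupper
\cite[Theorem~2]{BT17} proved the analogue of the logarithmic bound for lengths
of Steiner trees, again by quoting the theorem of \cite{FRT04}.

Section~\ref{sec:lamp} contains the definitions and the reduction to single
moves. We prove \eqref{eq:intro} and the bound $2D$ in
Section~\ref{sec:lifting}, and the logarithmic bound in Section~\ref{sec:app}.
Section~\ref{sec:sharp}, which is not needed for these results, shows that the
factor $2$ cannot be lowered.

\section{Lamplighter metrics, steps and switches}\label{sec:lamp}

All ground spaces and trees are finite, as in \cite[Section~3]{BMSZ22}. A
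\emph{configuration} over a metric space $(X,d)$ is a pair $(A,x)$, where
$A\subset X$ is the set of lit lamps and $x\in X$ is the position of the
lamplighter. Throughout, $u=(A,x)$ and $v=(B,y)$ denote configurations, and
\[
  F(u,v)=(A\symdif B)\cup\{x,y\}
\]
is the set of points that must be visited in passing from $u$ to $v$.

\begin{defn}
Put
\[
  \tau_X(u,v)=\min\Big\{\sum_{j=1}^m d(x_{j-1},x_j):\ x_0=x,\ x_m=y,\
  \{x_0,\dots,x_m\}=F(u,v)\Big\}.
\]
The set of configurations is denoted by $\Ts(X)$ when it carries the semi-metric
$\tau_X$, and by $\La(X)$ when it carries the metric
$d_{\La(X)}(u,v)=\tau_X(u,v)+\abs{A\symdif B}$.
\end{defn}

By the triangle inequality, the minimum is unchanged if the route may pass
through further points. We call a pair $(A,x),(A,y)$ a \emph{step from $x$ to
$y$}, and a pair $(A,x),(A\symdif\{x\},x)$ a \emph{switch}. The value of
$\tau_X$ is $d(x,y)$ on the former and $0$ on the latter.

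An \emph{$L_1$-semi-metric} on a set is a function of the form
$\rho(u,v)=\norm{g(u)-g(v)}_1$, where $g$ takes values in $L_1$. Taking direct
sums shows that finite non-negative combinations of $L_1$-semi-metrics are again
$L_1$-semi-metrics. The \emph{$L_1$-distortion} $c_1(M)$ of a semi-metric space
$(M,d_M)$ is the infimum of those $C\geq1$ for which some $L_1$-semi-metric
$\rho$ satisfies $d_M\leq\rho\leq Cd_M$.

The first lemma is the usual device of checking a Lipschitz condition on
generators.

\begin{lem}\label{lem:moves}
Let $C\geq1$ and let $\rho\geq\tau_X$ be an $L_1$-semi-metric on the
configurations over $X$. Suppose that $\rho$ vanishes on switches and is at most
$Cd(x,y)$ on every step from $x$ to $y$. Then $c_1(\Ts(X))\leq C$ and
$c_1(\La(X))\leq C$.
\end{lem}

\begin{proof}
Follow a route of length $\tau_X(u,v)$, switching each lamp of $A\symdif B$ at
the first visit. This joins $u$ to $v$ by steps and switches, so
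$\rho(u,v)\leq C\tau_X(u,v)$ by the triangle inequality. Consequently the
$L_1$-semi-metric $\rho(u,v)+\norm{\1_A-\1_B}_{\ell_1(X)}$ lies between
$d_{\La(X)}$ and $Cd_{\La(X)}$.
\end{proof}

To verify that $\rho\geq\tau_X$ we shall use the classical doubling of a tree.
If $T$ is a tree whose vertices are points of $X$, its \emph{length} $\ell(T)$
is the sum of $d(a,b)$ over its edges $ab$.

\begin{lem}\label{lem:doubling}
If the vertex set of $T$ contains $F(u,v)$, then $\tau_X(u,v)\leq2\ell(T)$.
\end{lem}

\begin{proof}
Start with the path in $T$ from $x$ to $y$. As long as some vertex is unvisited,
choose an edge $ab$ with $a$ visited and $b$ unvisited, and insert the detour
$a,b,a$. The final route visits every vertex and uses each edge at most twice.
\end{proof}

\section{Lifting stochastic embeddings and partitions}\label{sec:lifting}

Let $\mathsf Y$ be a class of metric spaces and $D\geq1$. Following Bartal
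\cite{Bar96}, a \emph{stochastic $D$-embedding of $(X,d)$ into dominating
$\mathsf Y$-metrics} consists of a probability vector $(p_i)_{i=1}^k$ and maps
$f_i\colon X\to(Y_i,d_i)\in\mathsf Y$ such that
\[
  \min_i d_i(f_i(x),f_i(y))\geq d(x,y)\quad\text{and}\quad
  \sum_i p_id_i(f_i(x),f_i(y))\leq Dd(x,y)\qquad(x,y\in X).
\]
The transfer theorem requires only Lemma~\ref{lem:moves}.

\begin{thm}\label{thm:main}
If $X$ has a stochastic $D$-embedding into dominating $\mathsf Y$-metrics, then
\[
  c_1(\La(X))\leq D\sup_{Y\in\mathsf Y}c_1(\Ts(Y)).
\]
\end{thm}

\begin{proof}
We may assume that the supremum is finite. Let $K$ be any larger number, and
choose $L_1$-semi-metrics with $\tau_{Y_i}\leq\rho_i\leq K\tau_{Y_i}$. Since
$f_i$ is injective, we may regard $X$ as a subset of each $Y_i$ and define
$\rho=\sum_ip_i\rho_i$ on the configurations over $X$. There
$\tau_{Y_i}\geq\tau_X$, because $d_i\geq d$ on $X$, and so $\rho\geq\tau_X$.
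Moreover, $\rho$ vanishes on switches, and on a step from $x$ to $y$ it is at
most $K\sum_ip_id_i(x,y)\leq KDd(x,y)$. Apply Lemma~\ref{lem:moves} with $C=KD$.
\end{proof}

For concrete bounds we need a supply of $L_1$-semi-metrics. Given a partition
$\cP$ of $X$, set
\[
  \sigma_\cP(u,v)=\big|\{S\in\cP:\ S\cap F(u,v)\neq\emptyset\}\big|-1.
\]
This vanishes on switches. On a step from $x$ to $y$ it equals $1$ if $\cP$
separates $x$ from $y$, and $0$ otherwise.

\begin{lem}\label{lem:partition}
For every partition $\cP$ of $X$, the function $\sigma_\cP$ is an
$L_1$-semi-metric.
\end{lem}

\begin{proof}
For $S\in\cP$, let $(\delta_E)_{E\subset S}$ be the unit vector basis of
$\ell_1(2^S)$. We record the lamps in $S$ whenever the lamplighter is
outside~$S$:
\[
  g_S(A,x)=\begin{cases}
    \frac12\delta_{A\cap S}&\text{if }x\notin S,\\
    0&\text{if }x\in S.
  \end{cases}
\]
Then
\begin{equation}\label{eq:block}
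  \norm{g_S(u)-g_S(v)}_1
  =\1_{\{S\cap F(u,v)\neq\emptyset\}}-\tfrac12\1_S(x)-\tfrac12\1_S(y).
\end{equation}
Indeed, both sides are $0$ if $x,y\in S$, and both are $\frac12$ if exactly one
of $x,y$ is in $S$. If $x,y\notin S$, both sides are $1$ when
$A\cap S\neq B\cap S$, and $0$ otherwise. Each of $x$ and $y$ lies in exactly
one block, so summing \eqref{eq:block} gives
$\sum_{S\in\cP}\norm{g_S(u)-g_S(v)}_1=\sigma_\cP(u,v)$.
\end{proof}

A \emph{tree-metric} is the path metric on the vertex set of a tree with
non-negative edge weights $w_e$. (Zero weights are harmless, since none of the
three lemmas uses the positivity of $d$.)

\begin{prop}\label{prop:tree}
If $T$ is a tree equipped with a tree-metric $d$, then $c_1(\Ts(T))\leq2$.
\end{prop}

\begin{proof}
Deleting an edge $e$ gives a partition $\cP_e$ of the vertices into two blocks.
By Lemma~\ref{lem:partition}, $\rho=2\sum_ew_e\sigma_{\cP_e}$ is an
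$L_1$-semi-metric. Now $\sigma_{\cP_e}(u,v)=1$ precisely when $F(u,v)$ has
points on both sides of $e$, so $\rho(u,v)$ is twice the length of the smallest
subtree containing $F(u,v)$. Hence $\rho$ vanishes on switches, equals $2d(x,y)$
on a step from $x$ to $y$, and is at least $\tau_T$ by Lemma~\ref{lem:doubling}.
Apply Lemma~\ref{lem:moves}.
\end{proof}

Inserting this into Theorem~\ref{thm:main} gives the following.

\begin{cor}\label{cor:main}
If $X$ has a stochastic $D$-embedding into dominating tree-metrics, then
$c_1(\La(X))\leq2D$.
\end{cor}

\section{The general upper bound and its limitations}\label{sec:app}

For an arbitrary ground space we use the three lemmas directly. Write
$H_n=1+\frac12+\dots+\frac1n$, and let $\bar B(x,r)$ be the closed ball in $X$
with centre $x$ and radius $r$.

\begin{thm}\label{thm:general}
Every metric space $X$ with $n$ points satisfies
$c_1(\La(X))\leq4H_n\leq4(1+\ln n)$.
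\end{thm}

\begin{proof}
Choose a linear order on $X$ uniformly at random. For $r\geq0$, colour each
$x\in X$ with the first point of $\bar B(x,r)$, and let $\cP_r$ be the partition
into colour classes. Its blocks have diameter at most $2r$. Define
\[
  \rho=4\,\bE\int_0^\infty\sigma_{\cP_r}\,dr.
\]
For each order, $\cP_r$ changes at only finitely many values of $r$, and
$\sigma_{\cP_r}=0$ once $r\geq\diam(X)$. Thus $\rho$ is a finite non-negative
combination of the functions $\sigma_\cP$. It therefore vanishes on switches,
and it is an $L_1$-semi-metric by Lemma~\ref{lem:partition}. We check the two
remaining hypotheses of Lemma~\ref{lem:moves}, with $C=4H_n$.

We first show that $\rho(u,v)\geq\tau_X(u,v)$. Let $T$ be a tree of least length
with vertex set $F(u,v)$, and let $k(r)$ be the number of its edges that are
longer than $2r$. Deleting these edges leaves $k(r)+1$ components. Points $a,b$
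in different components satisfy $d(a,b)>2r$, as otherwise we could shorten $T$
by exchanging a deleted edge on the path from $a$ to $b$ for the edge $ab$. So
no block of $\cP_r$ meets two components, and $\sigma_{\cP_r}(u,v)\geq k(r)$ for
every order. By Lemma~\ref{lem:doubling},
\[
  \rho(u,v)\geq4\int_0^\infty k(r)\,dr=2\ell(T)\geq\tau_X(u,v).
\]

Now consider a step from $x$ to $y$. Fix an enumeration $z_1,\dots,z_n$ of $X$
for which the numbers $r_j=\min\{d(z_j,x),d(z_j,y)\}$ are non-decreasing.
Suppose that $\cP_r$ separates $x$ from $y$, and let $z_j$ be the first point of
$\bar B(x,r)\cup\bar B(y,r)$ in the random order. It does not lie in both balls,
for it would then be the colour of both $x$ and $y$. Hence
$r_j\leq r<r_j+d(x,y)$. Also, $z_1,\dots,z_j$ all lie in the union of the two
balls, so $z_j$ comes first among them. For a given $j$ this last event has
probability $1/j$. Therefore
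\[
  \bP(\cP_r\text{ separates $x$ from $y$})
  \leq\sum_{j=1}^n\frac1j\,\1_{[r_j,\,r_j+d(x,y))}(r).
\]
Integrating in $r$ shows that $\rho$ is at most $4H_nd(x,y)$ on the step.
\end{proof}

As $\abs{\La(X)}=n2^n$, the distortion is $O(\log\log\abs{\La(X)})$. This applies
in particular to $\bZ_2\wr\Gamma$ for a finite group $\Gamma$ with a word metric.
The order $\log n$ cannot be improved in general: $x\mapsto(\emptyset,x)$ embeds
$X$ isometrically into $\La(X)$, and bounded-degree expanders on $n$ vertices
have $L_1$-distortion $\Omega(\log n)$ \cite{LLR95}.

The proof of Theorem~\ref{thm:general} does not produce a stochastic embedding
into trees, nor does it exploit any special structure of $X$. For the classes of
graphs in \cite[Section~4]{BMSZ22}, such as $k$-outerplanar graphs and graphs of
bounded pathwidth, one combines Corollary~\ref{cor:main} with the stochastic
embeddings quoted there.

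\section{A remark on the constant for trees}\label{sec:sharp}

The factor $2$ in Proposition~\ref{prop:tree} and Corollary~\ref{cor:main} is
the best possible, even for unweighted paths.

\begin{prop}
Let $m\geq3$ and $X=\{0,1,\dots,m^2\}\subset\bR$. Then $c_1(\Ts(X))$ and
$c_1(\La(X))$ are both at least $2(m-1)^2/(m^2+2)$.
\end{prop}

\begin{proof}
Every $L_1$-semi-metric $\rho$ satisfies the classical negative type inequality
\begin{equation}\label{eq:negative}
  \sum_{1\leq i<j\leq m}\big(\rho(u_i,u_j)+\rho(v_i,v_j)\big)
  \leq\sum_{i,j=1}^m\rho(u_i,v_j).
\end{equation}
Indeed, since
$\abs{s-t}=\int_\bR\abs{\1_{\{s>\lambda\}}-\1_{\{t>\lambda\}}}\,d\lambda$, it is
enough to check this when $\rho$ is induced by a $\{0,1\}$-valued function. If
that function equals $1$ at $a$ of the $u_i$ and at $b$ of the $v_j$, then the
right-hand side exceeds the left-hand side by $(a-b)^2$.

Take $u_i=(\{m^2-i\},0)$ and $v_i=(\{i\},m^2)$ for $1\leq i\leq m$. In either
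space the distance from $u_i$ to $v_j$ is at most $m^2+2$, since one crossing of
the path suffices. For $i\neq j$, the distances from $u_i$ to $u_j$ and from
$v_i$ to $v_j$ are at least $2(m^2-m)$, since the lamplighter must reach a lamp
near the far end and return. By \eqref{eq:negative}, the distortion $C$ of any
embedding into $L_1$ satisfies $2m(m-1)(m^2-m)\leq Cm^2(m^2+2)$.
\end{proof}

\end{document}
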